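\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\def\rit{\mathbb{R}}
\def\eps{\varepsilon}
\def\tX{\widetilde{X}}
\def\tZ{\widetilde{Z}}
\def\cA{\mathcal{A}}
\def\cL{\mathcal{L}}
\def\cS{\mathcal{S}}

\begin{document}

\centerline{\Large \bf A short proof of the Hopf bifurcation}
\smallskip
\centerline{\Large \bf of viscous boundary layers in the half space}

\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\subsubsection*{Abstract}

Bian, Grenier and Iooss have shown that a shear flow in the half plane undergoes a Hopf bifurcation at its upper
marginal stability curve, with the usual exchange of stability, although the essential spectrum reaches the origin.
We give a short proof of their theorem, in the same function spaces.
The traveling wave is obtained from one application of the implicit function theorem.
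Its stability is decided by a scalar Volterra equation, whose kernel is integrable because the mean shear decays like $t^{-3/2}$.
In the supercritical case the proof also shows that the phase of a perturbed wave converges.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Introduction}

We study the Navier-Stokes equations in the half plane $y>0$,
\begin{equation} \label{NS}
\partial_t u^\nu + (u^\nu \cdot \nabla) u^\nu - \nu \Delta u^\nu + \nabla p^\nu = f^\nu,
\qquad \nabla \cdot u^\nu = 0, \qquad u^\nu|_{y=0} = 0,
\end{equation}
near a shear flow $U = (U_s(y),0)$. The profile is smooth, $U_s(0)=0$, and $U_s - U_+$ and $U_s'$ decay exponentially,
for some constant $U_+$. The force $f^\nu = (-\nu U_s'',0)$ makes $U$ stationary for every $\nu$.

According to the theory of Tollmien, Schlichting and Lin, when $\nu$ is small the unstable horizontal wave numbers fill an interval
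$(\alpha_-(\nu),\alpha_+(\nu))$. See \cite{DR} for this theory and \cite{GGN,CWZ} for rigorous results.
Fix $\nu_0$, let $\alpha = \alpha_+(\nu_0)$, and consider perturbations of period $2\pi/\alpha$ in $x$.
As $\nu$ increases through $\nu_0$, the wave number $\alpha$ enters the unstable interval while its harmonics stay outside.
Bian, Grenier and Iooss \cite{BGI} showed that a Hopf bifurcation results. Our purpose is to give a short proof of their theorem.

We take their spectral assumptions (A1)--(A3) in the form in which they are used in \cite[Sections 2.5 and 4.1]{BGI}.
Below, eigenvalues are those of the linearized equations at the wave numbers $n\alpha$, $n \ne 0$,
acting on fields which decay exponentially in $y$.
\begin{itemize}
\item[(H1)] For $\nu < \nu_0$, every eigenvalue has negative real part.
\item[(H2)] For $\nu = \nu_0$, the only exceptions are $i\omega_0 \in i\rit$ for $n=1$, and its conjugate for $n=-1$.
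They are algebraically simple, with eigenvectors $\zeta = e^{i\alpha x}\hat\zeta(y)$ and $\bar\zeta$.
\item[(H3)] The eigenvalue $\lambda(\nu)$ which continues $i\omega_0$ satisfies $\Re d > 0$, where $d = \lambda'(\nu_0)$.
\end{itemize}
Thus simplicity at the neutral point and stability of all the harmonics are assumed, here as in \cite{BGI}.

\begin{theorem} \label{main}
Under (H1)--(H3), a branch of traveling waves, periodic in $x$ and $t$, bifurcates from $U$ at $\nu = \nu_0$. Moreover:
\begin{itemize}
\item $U$ is linearly and nonlinearly stable for $\nu < \nu_0$;
\item in the subcritical case, the waves exist for $\nu < \nu_0$ near $\nu_0$ and are linearly unstable;
\item in the supercritical case, they exist for $\nu > \nu_0$ near $\nu_0$ and are linearly and nonlinearly stable, up to translation.
\end{itemize}
\end{theorem}

As in \cite{BGI}, the two cases are defined by the sign of the first coefficient $\mu_2$ in the expansion of $\nu - \nu_0$.
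Theorems \ref{th1}, \ref{th2} and \ref{th3} give the precise statements, with the norms and the decay rates of \cite{BGI}.
Theorem \ref{th3} also gives a limit for the phase, for which \cite{BGI} has a logarithmic bound.

Hopf bifurcation for the Navier-Stokes equations in bounded domains goes back to the early 1970s \cite{Io,JS}.
For shear flows in a strip, see \cite{BGH,LWZ}. In the half plane there is no spectral gap, since the horizontal mean of the
perturbation obeys a heat equation on a half line.
A similar difficulty is met in \cite{BKSS}, where a drift term allows exponential weights to move the essential spectrum.
It is also met in \cite{PS}, where spectral stability is established for oscillations of a scalar equation coupled to a diffusive field.
The sign of $\mu_2$ is known only numerically. For $U_s = 1 - e^{-y}$, the recent computations of \cite{BDG} indicate
a subcritical bifurcation on the upper curve.

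Our proof rests on two observations. First, the linearization at the wave is controlled by the derivative of the mean flow,
and not by the mean flow itself, because the latter vanishes at the wall and only multiplies localized functions.
Second, for localized data this derivative decays like $t^{-3/2}$, which is integrable.
All the unknowns except the amplitude can therefore be eliminated by Duhamel's formula. This leaves the scalar equation
$$
r' = \eps^2 (a r + K * r + g), \qquad K \in L^1(\rit_+),
$$
where $\eps$ is the size of the wave. As $r$ varies slowly, only the sign of $a + \int K$ matters, and it is opposite to that of $\mu_2$.
We need neither a Lyapunov-Schmidt reduction in time-periodic functions, nor contour integrals along the essential spectrum,
nor the perturbation of an embedded eigenvalue.

The function spaces, the modulation of the phase and the final fixed point with weight $1+t$ are taken from \cite{BGI}, but none of its lemmas is used.
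The amplitude expansion is that of Stuart \cite{St}, and dividing by the amplitude before using the implicit function theorem is the
device of \cite{CR}. Reduction to a Volterra equation is a classical tool \cite{GLS}, applied to Hopf bifurcation for a heat equation in \cite{GM}.
Sup norm bounds on the Stokes resolvent in a half space were derived from explicit formulas in \cite{DHP}.

Section 2 collects the linear and bilinear estimates. Section 3 treats the shear flow, Section 4 constructs the waves,
and Section 5 decides their stability. Three lemmas of a standard nature are proved in the Appendix.

\subsubsection*{Notations}

We write $D = \partial_y$, $\partial = \alpha^{-1}\partial_x$ and $\tau_\theta v(x,y) = v(x + \theta/\alpha,y)$.
A field $v = (v^x,v^y)$ has Fourier modes $v_n(y) e^{in\alpha x}$, mean part $v_0$ and oscillating part $\tilde v = v - v_0$.
We set $\|f\|_\eta = \sup_{y > 0} e^{\eta y}|f(y)|$. The number $\eta \in (0,\alpha/4]$ is fixed, and so small that $\hat\zeta$ and its
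first two derivatives are $O(e^{-2\eta y})$. Fields are real, except in spectral arguments.

Convolution in time is $f * g(t) = \int_0^t f(t-s) g(s)\,ds$. For $p \ge 1$ let
$$
w_p(t) = t^{-1/2}(1+t)^{1/2-p}, \qquad \text{so that} \qquad (1+t)^{-p} \le w_p(t) \le t^{-p}.
$$
Splitting the integral at $t/2$ gives
\begin{equation} \label{conv}
w_p * w_q \le C (1+t)^{-p} \qquad \text{if } 1 \le p \le q \text{ and } q > 1.
\end{equation}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Preliminaries}

\subsection{Function spaces}

We consider divergence free fields with $v^y|_{y=0} = 0$. Then $v_0^y = 0$, and we identify $v_0$ with $v_0^x$. For $j = 0,1,2$ let
$$
\|v\|_j = \Bigl( \sum_{n \ne 0} \sum_{l \le j} n^{2(j-l)} \|D^l v_n\|_\eta^2 \Bigr)^{1/2} + \|v_0\|_{W^{j,\infty}}.
$$
These norms define the Banach spaces $X$, $Y$ and $Z$, where in $Y$ and $Z$ we also require $v|_{y=0} = 0$.
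A tilde denotes the subspace of oscillating fields, and an index $2\eta$ means that $\eta$ is replaced by $2\eta$.
The spaces $X$ and $Z$ are the spaces $\mathcal{X}_\eta$ and $\mathcal{Z}_\eta$ of \cite{BGI}. (The oscillating modes may be
required to be continuous, as they are there, without any change below.)

We use three more norms:
$$
\|v\|_E = \|\tilde v\|_X + \|v_0\|_\eta, \qquad
\|v\|_G = \|\tilde v\|_Y + \|D v_0\|_{L^\infty}, \qquad
\|v\|_* = \|v\|_Z + \|v\|_E .
$$
The first defines the space $E \subset X$ of localized fields. The second is a weaker norm on $Y$. The third measures
initial data, and is dominated by the norm used for this purpose in \cite{BGI}.
Landau's inequality $\|Df\|_\infty^2 \le 4 \|f\|_\infty \|D^2 f\|_\infty$, applied on each half line $[y,\infty)$, gives
\begin{equation} \label{interp}
\|v\|_Y \le C \|v\|_X^{1/2} \|v\|_Z^{1/2} .
\end{equation}

\subsection{Linear operators}

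Let $\Pi$ be the Helmholtz projection, which acts on the mean part by $\Pi f_0 = (f_0^x,0)$.
The perturbation $v = u^\nu - U$ satisfies
\begin{equation} \label{eq}
v' = L_\nu v + B(v,v),
\end{equation}
where $L_\nu = \nu A + L^{(1)}$ has domain $Z$, and
$$
A = \Pi\Delta, \quad L^{(1)} v = -\Pi\bigl[U_s \partial_x v + (v^y U_s',0)\bigr], \quad
B(u,v) = -\tfrac12 \Pi \bigl[ u \cdot \nabla v + v \cdot \nabla u \bigr].
$$
The linear operators act mode by mode, and $L_\nu v_0 = \nu D^2 v_0$.

\begin{lemma} \label{stokes}
Let $0 < \eta \le \alpha/2$. On the modes $n \ne 0$, $\Pi$ is bounded for $\|\cdot\|_\eta$, uniformly in $n$.
If $\gamma < \alpha^2 - \eta^2$ and $\Re\lambda \ge -\gamma$, then $\lambda - A : \tZ \to \tX$ is invertible, and $v = (\lambda - A)^{-1} f$ satisfies
$$
(n^2 + |\lambda|) \|v_n\|_\eta + \|D^2 v_n\|_\eta \le C_\gamma \|f_n\|_\eta .
$$
\end{lemma}

\begin{lemma} \label{spec}
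Let $0 < \eta \le \alpha/2$, $\nu > 0$ and $c \in \rit$. The operator $L_\nu - c\partial$ is sectorial on $X$.
If $\xi < \nu(\alpha^2 - \eta^2)$, its spectrum on $\tX$ in $\{\Re\lambda \ge -\xi\}$ consists of finitely many eigenvalues of finite
algebraic multiplicity. They have the form $\lambda - inc$, where $\lambda$ is an eigenvalue of $L_\nu$ on the mode $n$.
\end{lemma}

Both lemmas are proved in the Appendix.

\subsection{Semi-groups}

We use the following facts from \cite[Chapters 2 and 4]{Lu}. They hold for any Banach spaces $Z \subset Y \subset X$ satisfying (\ref{interp})
and any closed operator $\cS$ on $X$ with domain $Z$, dense or not.
\begin{itemize}
\item[(a)] If the resolvent of $\cS$ exists and is $O(|\lambda|^{-1})$ on a right half plane, then $\cS$ is sectorial.
It remains so after addition of a bounded operator $Y \to X$, and Duhamel's formula may be written with either semi-group.
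\item[(b)] If $\cS$ is sectorial, with spectrum in $\{\Re\lambda < -\gamma\}$, $\gamma \in \rit$, then $S(t) = e^{t\cS}$ satisfies
\begin{align*}
\|S(t)\|_{X \to X} &+ \|S(t)\|_{Z \to Z} + t^{1/2}\|S(t)\|_{X \to Y} \\
&+ t \|S(t)\|_{X \to Z} + t^{3/2}\|S'(t)\|_{X \to Y} \le C e^{-\gamma t}.
\end{align*}
\item[(c)] If $\cS$ is sectorial and $f : [0,\infty) \to X$ is locally H\"older, then the mild solution $v = S v(0) + S * f$ of $v' = \cS v + f$
is classical, that is, it belongs to $C((0,\infty);Z) \cap C^1((0,\infty);X)$.
\end{itemize}

The next estimate on the mean flow is the one on which the whole proof relies.

\begin{lemma} \label{heat}
The Dirichlet heat semi-group on $\rit_+$ satisfies
$$
\|e^{tD^2} m\|_{W^{1,\infty}} \le C w_1(t) \|m\|_\eta, \qquad
\|D e^{tD^2} m\|_{L^\infty} \le C w_{3/2}(t) \|m\|_\eta,
$$
and $\|D^j e^{tD^2} m\|_{L^\infty} \le C t^{-j/2} \|m\|_{L^\infty}$ for $j = 0,1$.
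\end{lemma}

\begin{proof}
The kernel is $\Gamma_t(y-y') - \Gamma_t(y+y')$, where $\Gamma_t$ is the Gaussian. This gives the last bound, and the first two for $t \le 1$.
By the mean value theorem, the $j$-th derivative in $y$ of the kernel is at most $C y' t^{-1-j/2}$. This settles the case $t \ge 1$.
\end{proof}

We construct solutions in $Y$, and recover bounds in $Z$ from parabolic regularity. Let $\varpi(t) = 1+t$, or $\varpi(t) = e^{\xi t}$ with $\xi > 0$.
For a function with values in a Banach space $W$, put
$$
|f|_W = \sup_{t \ge 0} \varpi(t) \|f(t)\|_W, \qquad
[f]_W = |f|_W + \sup_{t \ge 0,\; 0 < h \le 1} \varpi(t) \frac{\|f(t+h) - f(t)\|_W}{h^{1/2}} .
$$

\begin{lemma} \label{reg}
Let $\cS$ be sectorial with domain $Z$, and let $v$ be a mild solution of $v' = \cS v + f$ with $v(0) \in Z$. Then
$$
[v]_Y \le C \bigl( \|v(0)\|_Z + |v|_X + |f|_X \bigr), \qquad
|v|_Z \le C \bigl( \|v(0)\|_Z + [v]_X + [f]_X \bigr).
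$$
\end{lemma}

The proof is in the Appendix.

\subsection{The quadratic term}

\begin{lemma} \label{quad}
We have $B(u_0,v_0) = 0$, the field $B(\tilde u,v_0)$ has no mean part, and
\begin{equation} \label{B}
\|B(u,v)\|_E \le C \|u\|_Y \|v\|_Y, \qquad \|B(u,v)\|_E \le C \|u\|_{Y_{2\eta}} \|v\|_G .
\end{equation}
\end{lemma}

\begin{proof}
The first two claims are clear. By Cauchy-Schwarz, $\sum_{n \ne 0} \|u_n\|_\eta \le C\|\tilde u\|_Y$.
Since $\ell^1 * \ell^2 \subset \ell^2$, we get $\|B(\tilde u,\tilde v)\|_E \le C \|\tilde u\|_Y \|\tilde v\|_Y$. Next,
$$
2B(\tilde u,v_0) = -\Pi \bigl[ v_0 \partial_x \tilde u + (\tilde u^y D v_0,0) \bigr]
$$
is bounded in $E$ by $C\|\tilde u\|_Y \|v_0\|_{W^{1,\infty}}$. It is also bounded by $C \|\tilde u\|_{Y_{2\eta}} \|Dv_0\|_{L^\infty}$,
because $|v_0(y)| \le y \|Dv_0\|_{L^\infty}$.
\end{proof}

By a solution of (\ref{eq}) we mean a mild solution in $C([0,\infty);Y)$. It is determined by its initial value, by (b), (\ref{B}) and Gronwall's lemma.
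Those constructed below are classical for $t > 0$, by (c).

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Nonlinear stability of the shear flow}

\begin{theorem} \label{th1}
Let $0 < \xi < \nu(\alpha^2 - \eta^2)$, and assume that all the eigenvalues of $L_\nu$ on $\tX$ satisfy $\Re\lambda < -\xi$.
If $\|v(0)\|_*$ is small enough, then (\ref{eq}) has a unique global solution, and
$$
\|\tilde v(t)\|_Z \le C e^{-\xi t} \|\tilde v(0)\|_Z, \qquad
\|v_0(t)\|_Z \le \frac{C}{1+t} \bigl( \|v_0(0)\|_* + \|\tilde v(0)\|_Z^2 \bigr).
$$
The linearized equation satisfies the same bounds, without smallness and without the quadratic term.
\end{theorem}

By (H1) and Lemma \ref{spec}, such a $\xi$ exists for every $\nu < \nu_0$. This gives the first item of Theorem \ref{main}.

\begin{proof}
By Lemma \ref{quad}, the equation reads
$$
\tilde v' = L_\nu \tilde v + \widetilde{B}(\tilde v + 2v_0,\tilde v), \qquad v_0' = \nu D^2 v_0 + B(\tilde v,\tilde v)_0 .
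$$
We use the weight $e^{\xi t}$ for $\tilde v$ and the weight $1+t$ for $v_0$. By Lemma \ref{spec}, (b) holds for $L_\nu$ on $\tX$ with some $\gamma > \xi$.
Together with Lemma \ref{heat}, (\ref{conv}) and (\ref{B}), this bounds the right hand sides of the two Duhamel formulas, in the norms $|\cdot|_Y$, by
$$
C\|\tilde v(0)\|_Z + C |\tilde v|_Y \bigl( |\tilde v|_Y + |v_0|_Y \bigr) \qquad \text{and} \qquad C\|v_0(0)\|_* + C |\tilde v|_Y^2 .
$$
Since $B$ is bilinear, the contraction principle gives a small solution. The same two bounds then yield the stated estimates with $Y$ in place of $Z$
on the left. The first inequality of Lemma \ref{reg} extends them to $[\tilde v]_Y$ and $[v_0]_Y$.
By (\ref{B}), the two forcing terms are then bounded in $[\cdot]_X$ by $C[\tilde v]_Y$ and $C[\tilde v]_Y^2$.
The second inequality of Lemma \ref{reg} concludes the proof. For the linearized equation, drop $B$.
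\end{proof}

\begin{remark}
Two restrictions are left implicit in \cite{BGI}. The bound $\xi < \nu(\alpha^2 - \eta^2)$ comes from the essential spectrum on $\tX$.
Also, continuity with values in $Z$ can be expected only for $t > 0$, since the heat equation already forces $D^2 v_0(t,0) = 0$ for $t > 0$.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Study of the bifurcation}

\subsection{Amplitude and phase}

Let $M = L_{\nu_0} - \omega_0 \partial$ and $\varphi = \zeta + \bar\zeta$. By (H2) and Lemma \ref{spec}, $0$ is an isolated eigenvalue of $M$ on $\tX$,
with generalized eigenspace spanned by $\zeta$ and $\bar\zeta$. The rest of the spectrum on $\tX$ lies in some half plane $\{\Re\lambda < -\gamma\}$, $\gamma > 0$.
The spectral projection of a real field has the form $z(v)\zeta + \overline{z(v)}\,\bar\zeta$. Here $z$ is a bounded complex linear form
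which depends only on the mode $n=1$. (It is $\langle v,\zeta^\star \rangle$ in \cite{BGI}.) We have
$$
M\varphi = 0, \quad z(\varphi) = 1, \quad z(Mv) = 0, \quad z(\partial v) = i z(v), \quad z(B(\varphi,\varphi)) = 0 .
$$
The projection $Qv = v - z(v)\zeta - \overline{z(v)}\,\bar\zeta$ commutes with $M$ and $\partial$, and annihilates $\varphi$ and $\partial\varphi$.
A superscript $\circ$ denotes intersection with $\ker z$. All this also holds with $2\eta$ in place of $\eta$, with the same form $z$.

To keep only first order terms in the perturbation of $M$, write
$$
L_\nu - \omega_0 \partial = \kappa M + (\nu - \nu_0) T, \qquad
\kappa = \frac{\nu}{\nu_0}, \qquad T = A - \frac{M}{\nu_0} = \frac{\omega_0 \partial - L^{(1)}}{\nu_0}.
$$
Then $\|Tv\|_E \le C\|\tilde v\|_Y$. Differentiating the eigenvalue equation in $\nu$ gives $d = z(A\zeta) = z(T\varphi)$.

Let $\nu = \nu_0 + \eps^2 \hat\mu$. For $v = \eps\rho\varphi + \eps^2 \psi$, with $\rho > 0$ and $\psi \in Z^\circ$, we have
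$$
(L_\nu - \omega_0\partial) v + B(v,v) = \eps^2 \kappa M\psi + \eps^2 \rho^2 B(\varphi,\varphi) + \eps^3 H,
$$
where
$$
H = \hat\mu\, T(\rho\varphi + \eps\psi) + 2\rho B(\varphi,\psi) + \eps B(\psi,\psi).
$$
Insert $\tau_{\theta(t)}(\eps\rho(t)\varphi + \eps^2\psi(t))$ in (\ref{eq}), and apply $z$ and $Q$. For $\eps \neq 0$, the equation is equivalent to the system
\begin{equation} \label{sys}
\left\{
\begin{aligned}
\rho' &= \eps^2\, \Re z(H), \\
\psi' &= \kappa M\psi + \rho^2 B(\varphi,\varphi) + \eps QH - \eps^2 \vartheta\, \partial\psi,
\end{aligned}
\right.
\qquad \vartheta = \frac{\Im z(H)}{\rho},
\end{equation}
together with $\theta' = \omega_0 + \eps^2 \vartheta$. The phase $\theta$ does not appear in (\ref{sys}), whose equilibria are traveling waves.

\subsection{Bifurcation of a traveling wave}

Let $Z^\sharp$ be the Banach space of all $\psi \in Z_{2\eta}^\circ$ with $\|D^2\psi_0\|_{2\eta} < \infty$.
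Then $M : Z^\sharp \to E_{2\eta}^\circ$ is an isomorphism. On oscillating fields this is the spectral information above.
On mean flows, the unique bounded solution of $-D^2 m = f$, $m(0) = 0$, is $m(y) = \int_0^\infty \min(y,y') f(y')\,dy'$.
We may therefore define
$$
V_2 = -M^{-1} B(\varphi,\varphi), \qquad \Lambda = 2 z(B(\varphi,V_2)).
$$
Explicitly, $V_2 = V_{2,2} + \overline{V_{2,2}} + V_{2,0}$, with
$$
V_{2,2} = (2i\omega_0 - L_{\nu_0})^{-1} B(\zeta,\zeta), \qquad V_{2,0} = -2 (\nu_0 D^2)^{-1} B(\zeta,\bar\zeta),
$$
and $\Lambda = 2z(B(\bar\zeta,V_{2,2})) + 2z(B(\zeta,V_{2,0}))$ is the number $b-c$ of \cite{BGI}.

\begin{theorem} \label{th2}
There are analytic functions of $\eps$ near $0$,
\begin{gather*}
V = \eps\varphi + \eps^2 V_2 + O(\eps^3) \in Z_{2\eta}, \\
\nu = \nu_0 + \eps^2\mu_2 + O(\eps^4), \qquad \omega = \omega_0 + \eps^2\omega_2 + O(\eps^4),
\end{gather*}
such that $\tau_{\omega t} V = V(x + \omega t/\alpha,y)$ solves (\ref{eq}).
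The real numbers $\mu_2$ and $\omega_2$ are determined by $\mu_2 d + \Lambda = i\omega_2$.
\end{theorem}

Thus $\mu_2 = -\Re\Lambda / \Re d$. The bifurcation is \emph{supercritical} if $\Re\Lambda < 0$, and \emph{subcritical} if $\Re\Lambda > 0$.
In these two cases, as $\eps > 0$ varies, $\nu$ covers respectively a right and a left neighborhood of $\nu_0$.

\begin{proof}
We look for an equilibrium of (\ref{sys}) with $\rho = 1$, that is, for $(\hat\mu,\psi) \in \rit \times Z^\sharp$ such that
$$
\Re z(H) = 0, \qquad \kappa M\psi + B(\varphi,\varphi) + \eps QH - \eps^2\vartheta\,\partial\psi = 0 .
$$
The left hand sides are continuous polynomials in $(\eps,\hat\mu,\psi)$, with values in $\rit \times E_{2\eta}^\circ$.
For $\eps = 0$ the equations become
$$
\hat\mu\, \Re d + 2\Re z(B(\varphi,\psi)) = 0, \qquad M\psi + B(\varphi,\varphi) = 0 .
$$
This affine system is triangular and invertible, by (H3), and its solution is $(\mu_2,V_2)$.
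The implicit function theorem gives an analytic solution $(\hat\mu_\eps,\psi_\eps)$. Let $\vartheta_\eps$ be the corresponding value of $\vartheta$,
so that $\vartheta_0 = \omega_2$. We take $V = \eps\varphi + \eps^2\psi_\eps$ and $\omega = \omega_0 + \eps^2\vartheta_\eps$.

Since $\tau_\pi\varphi = -\varphi$, the change $(\eps,\psi) \mapsto (-\eps,\tau_\pi\psi)$ turns $H$ into $-\tau_\pi H$.
It therefore preserves $z(H)$ and the equations, and it fixes $(0,V_2)$. By uniqueness, $\hat\mu_\eps$ and $\vartheta_\eps$ are even in $\eps$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Stability of the bifurcating traveling wave}

In this section $\eps > 0$ is small, and $V$, $\nu$, $\omega$ are given by Theorem \ref{th2}. Constants $C$ do not depend on $\eps$, while constants $C_\eps$ may.
In the frame of the wave, the linearized operator is
$$
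\cL = L_\nu - \omega\partial + 2B(V,\cdot).
$$

\begin{theorem} \label{th3}
(i) If $\Re\Lambda > 0$, then $\cL$ has a real eigenvalue $2\eps^2\Re\Lambda + O(\eps^3) > 0$, with an eigenvector in $Z$.

(ii) If $\Re\Lambda < 0$, there is $\delta_\eps > 0$ such that, whenever $\delta := \|v(0) - V\|_* \le \delta_\eps$,
equation (\ref{eq}) has a unique global solution. It can be written $v(t) = \tau_{\omega t + \beta(t)}(V + p(t))$, with $\Im z(p) = 0$, $|\beta(0)| \le C_\eps\delta$ and
\begin{equation} \label{decay}
\|p(t)\|_Z \le \frac{C_\eps\,\delta}{1+t}, \qquad \|p(t)\|_G + |\beta'(t)| \le \frac{C_\eps\,\delta}{(1+t)^{3/2}} .
\end{equation}
In particular $\beta(t)$ converges. Likewise, any solution of $u' = \cL u$ with $\delta := \|u(0)\|_* < \infty$ can be written
$u = \beta\,\partial V + p$, with the same bounds.
\end{theorem}

\subsection{Study of the linearized operator}

Put $q = (r,\chi) = (\rho - 1,\psi - \psi_\eps)$, and $\|q\| = |r| + \|\chi\|$ for each of our norms. System (\ref{sys}) becomes
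\begin{equation} \label{q}
q' = \cA q + N(q),
\end{equation}
where $\cA$ is its linearization. By (\ref{B}), $N$ is analytic from a neighborhood of $0$ in $\rit \times Y^\circ$ to $\rit \times E^\circ$,
and it vanishes to second order at $0$. The differentials of $H$ and $\vartheta$ at the wave are
\begin{align*}
H_1(q) &= r \bigl( \hat\mu_\eps T\varphi + 2B(\varphi,\psi_\eps) \bigr) + \eps\hat\mu_\eps T\chi + 2B(\varphi + \eps\psi_\eps,\chi), \\
\vartheta_1(q) &= \Im z(H_1(q)) - \vartheta_\eps r .
\end{align*}
As $\varphi$ and $\psi_\eps$ are bounded in $Y_{2\eta}$, the second estimate in (\ref{B}) gives
$$
\|H_1(q)\|_E + |\vartheta_1(q)| \le C\|q\|_G .
$$
We can therefore write
\begin{equation} \label{A}
\cA(r,\chi) = \bigl( \eps^2 (ar + \ell\chi),\; \kappa M\chi + rh + \eps F\chi \bigr),
\end{equation}
where
\begin{align*}
ar + \ell\chi &= \Re z(H_1(q)), \\
rh + \eps F\chi &= 2rB(\varphi,\varphi) + \eps QH_1(q) - \eps^2 \bigl( \vartheta_1(q)\,\partial\psi_\eps + \vartheta_\eps\,\partial\chi \bigr).
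\end{align*}
The coefficients satisfy
\begin{equation} \label{coef}
\begin{aligned}
|a| + \|h - 2B(\varphi,\varphi)\|_E &\le C\eps, \qquad \|F\chi\|_E \le C\|\chi\|_G, \\
|\ell\chi - 2\Re z(B(\varphi,\chi))| &\le C\eps\|\chi\|_G .
\end{aligned}
\end{equation}
The bound on $a$ holds because $\Re z(H) = 0$ at the wave. By (a), $\cA$ is sectorial on $\rit \times X^\circ$.

Let us relate $\cA$ to $\cL$. We have $\nu A\widetilde V = f$, with $f = (\omega\partial - L^{(1)})V - \widetilde B(V,V)$.
Since $\partial V \in Y$, we get $\partial f \in \tX$, and so $\partial V \in \tZ$ by Lemma \ref{stokes}. Differentiating the equation of $V$ gives $\cL\,\partial V = 0$.
Linearizing the computation which led to (\ref{sys}) gives
\begin{equation} \label{LA}
\cL(\eps r\varphi + \eps^2\chi) = \eps r_1\varphi + \eps^2\chi_1 + \eps^2\vartheta_1(q)\,\partial V, \qquad (r_1,\chi_1) = \cA q .
\end{equation}

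\subsection{Reduction to a scalar equation}

Let $S(t) = e^{t\kappa M}$ and $S_\eps(t) = e^{t(\kappa M + \eps F)}$, acting on $X^\circ$, and define the real kernel
$$
K(t) = \ell\, S_\eps(t) h .
$$

\begin{lemma} \label{kernel}
For $f \in E^\circ$,
$$
\|S_\eps(t) f\|_G \le C w_{3/2}(t)\|f\|_E, \qquad \|S_\eps(t) f\|_Y \le C w_1(t)\|f\|_E .
$$
Moreover $|K| \le C w_{3/2}$ and $a + \int_0^\infty K = 2\Re\Lambda + O(\eps)$.
\end{lemma}

\begin{proof}
The first two bounds hold for $S$, by (b) on the oscillating part and Lemma \ref{heat} on the mean part.
Duhamel's formula reads $S_\eps = S + \eps S * (F S_\eps)$. The quantity
$$
m = \sup_{0 < t \le t_1} \|S_\eps(t) f\|_G / w_{3/2}(t)
$$
is finite for each $t_1$, by (b). By (\ref{conv}) and (\ref{coef}), $m \le C\|f\|_E + C\eps m$.
This proves the first bound, and hence the bound on $K$. Using Duhamel's formula once more, we get the second bound, and also
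$\|(S_\eps - S)(t) f\|_G \le C\eps\, w_{3/2}(t) \|f\|_E$.

Up to $O(\eps)$, we may thus compute $\int K$ with $S$ in place of $S_\eps$, and with the leading terms of $\ell$ and $h$ given in (\ref{coef}).
Since $B(\varphi,\varphi) = -MV_2$,
$$
\int_0^t S(s)\, 2B(\varphi,\varphi)\,ds = \frac{2}{\kappa} \bigl( V_2 - S(t)V_2 \bigr).
$$
By (b) and the last bound of Lemma \ref{heat}, $\|S(t)V_2\|_G \to 0$ as $t \to \infty$.
Hence $\int K = 4\kappa^{-1}\Re z(B(\varphi,V_2)) + O(\eps) = 2\Re\Lambda + O(\eps)$.
\end{proof}

By (\ref{A}), $(r,\chi)(t) = e^{t\cA}q(0)$ satisfies
\begin{equation} \label{volt}
\chi = S_\eps\chi(0) + (S_\eps h) * r, \qquad r' = \eps^2 (ar + K * r + g),
\end{equation}
where $g = \ell S_\eps\chi(0)$. The second equation involves no other unknown than $r$.

\begin{proof}[Proof of Theorem \ref{th3} (i)]
The function $\Phi(\sigma) = a + \int_0^\infty e^{-\sigma t}K(t)\,dt$ is continuous on $[0,\infty)$, bounded uniformly in $\eps$, and $\Phi(0) > 0$.
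By the intermediate value theorem, $\sigma = \eps^2\Phi(\sigma)$ has a root $\sigma \in (0,C\eps^2]$.
As $|K| \le Ct^{-3/2}$, we have $|\Phi(\sigma) - \Phi(0)| \le C\sqrt{\sigma}$. Therefore $\sigma = 2\eps^2\Re\Lambda + O(\eps^3)$.

The integral $\chi = \int_0^\infty e^{-\sigma t}S_\eps(t)h\,dt$ converges in $Y$.
The Laplace transform of Duhamel's formula gives $\chi = (\sigma - \kappa M)^{-1}(h + \eps F\chi) \in Z^\circ$.
So $q = (1,\chi)$ satisfies $\cA q = \sigma q$. By (\ref{LA}), the field
$$
u = \eps\varphi + \eps^2\chi + \sigma^{-1}\eps^2\vartheta_1(q)\,\partial V
$$
satisfies $\cL u = \sigma u$. It is not zero, since $\Re z(u) = \eps$.
\end{proof}

\begin{lemma} \label{linear}
If $\Re\Lambda < 0$, then for $q \in \rit \times E^\circ$,
$$
\|e^{t\cA}q\|_G \le C_\eps w_{3/2}(t)\|q\|_E, \qquad \|e^{t\cA}q\|_Y \le C_\eps w_1(t)\|q\|_E .
$$
\end{lemma}

\begin{proof}
Let $R$ solve $R' = \eps^2(aR + K * R)$, $R(0) = 1$. The solution of (\ref{volt}) is $r = R\,r(0) + \eps^2 R * g$.
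By Lemma \ref{kernel} and (\ref{conv}), it suffices to prove that $|R(t)| \le C_\eps(1+t)^{-3/2}$.

We pass to the slow time, setting $R_\eps(t) = R(t/\eps^2)$ and $K_\eps(t) = \eps^{-2}K(t/\eps^2)$.
Then $\int K_\eps = \int K$, and the tail of the kernel is now small:
$$
|K_\eps(t)| \le C\eps\, t^{-3/2}.
$$
Let $\sigma = -a - \int K$, which is close to $-2\Re\Lambda > 0$. Let $e(t) = e^{-\sigma t}$ for $t \ge 0$, and $e(t) = 0$ for $t < 0$.
The equation $R_\eps' + \sigma R_\eps = K_\eps * R_\eps - (\int K_\eps) R_\eps$ integrates to
$$
R_\eps = e + J * R_\eps, \qquad J(t) = \int_0^\infty K_\eps(s) \bigl( e(t-s) - e(t) \bigr)\,ds .
$$
For $s < t/2$ we use $|e(t-s) - e(t)| \le \sigma s e^{-\sigma t/2}$. For $s > t/2$ we bound the two terms separately. This gives
$$
|J(t)| \le C\eps \Bigl( t^{1/2}e^{-\sigma t/2} + t^{-3/2}\min(t,1) + t^{-1/2}e^{-\sigma t} \Bigr) \le C\eps\, w_{3/2}(t).
$$
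By (\ref{conv}), $m = \sup_{t \le t_1}(1+t)^{3/2}|R_\eps(t)|$ satisfies $m \le C + C\eps m$.
For small $\eps$, it is therefore bounded independently of $t_1$.
\end{proof}

\subsection{Nonlinear stability}

\begin{proof}[Proof of Theorem \ref{th3} (ii)]
Since $z(V) = \eps$, we can write $z(v(0)) = \eps\rho(0)e^{i\beta(0)}$ with $|\beta(0)| + |\rho(0) - 1| \le C_\eps\delta$.
Then $\tau_{-\beta(0)}v(0) = V + \eps r(0)\varphi + \eps^2\chi(0)$ with $z(\chi(0)) = 0$.
As $\partial V \in \tZ$, we have $\|q(0)\|_* \le C_\eps\delta$.

We solve (\ref{q}) in the form
$$
q(t) = e^{t\cA}q(0) + \int_0^t e^{(t-s)\cA}N(q(s))\,ds,
$$
in the norm $|q|_Y = \sup (1+t)\|q(t)\|_Y$. The first term has norm at most $C_\eps\delta$, by (b) for $t \le 1$ and Lemma \ref{linear} for $t \ge 1$.
For small $q$ and $\hat q$,
$$
\|N(q(s)) - N(\hat q(s))\|_E \le C_\eps (1+s)^{-2} \bigl( |q|_Y + |\hat q|_Y \bigr) |q - \hat q|_Y .
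$$
Since $w_1 * w_2 \le C(1+t)^{-1}$, Lemma \ref{linear} and the contraction principle give a solution with $|q|_Y \le C_\eps\delta$.
Since $w_{3/2} * w_2 \le C(1+t)^{-3/2}$, the same formula gives $\|q(t)\|_G \le C_\eps\delta(1+t)^{-3/2}$.
Lemma \ref{reg}, with $\cS = \cA$, gives first $[q]_Y \le C_\eps\delta$, whence $[N(q)]_X \le C_\eps\delta$, and then $|q|_Z \le C_\eps\delta$.

Finally, let $p = \eps r\varphi + \eps^2\chi$ and define $\beta$ by $\beta' = \eps^2(\vartheta - \vartheta_\eps)$. Then
$$
|\beta'| \le C_\eps \bigl( \|q\|_G + \|q\|_Y^2 \bigr),
$$
so (\ref{decay}) holds. By Section 4.1, $\tau_{\omega t + \beta}(V + p)$ is the solution of (\ref{eq}).

For the linear statement, note that $z(\partial V) = i\eps$. Hence $u$ decomposes uniquely as $\beta\,\partial V + \eps r\varphi + \eps^2\chi$,
with $\beta$ and $r$ real and $z(\chi) = 0$. By (\ref{LA}), $u' = \cL u$ means that $q' = \cA q$ and $\beta' = \eps^2\vartheta_1(q)$.
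The argument above applies with $N = 0$.
\end{proof}

This completes the proof of Theorem \ref{main}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Appendix}

\subsection{Proof of Lemma \ref{stokes}}

Fix $n \ne 0$, let $k = |n|\alpha$, and drop the index $n$. Extend $f^x$ evenly and $f^y$ oddly to $y \in \rit$.
Let $g = e^{-k|y|}/2k$, and let $\star$ denote convolution on $\rit$. Then
$$
\Pi f = f + (in\alpha,D)\bigl[ g \star (in\alpha f^x + Df^y) \bigr].
$$
Since $D^2 g$ equals $k^2 g$ minus the Dirac mass, $\Pi$ is a constant matrix plus convolutions with kernels bounded by $ke^{-k|y|}$.
As $\eta \le k/2$, it is bounded for $\|\cdot\|_\eta$, uniformly in $n$.

Let $s = (k^2 + \lambda)^{1/2}$, with $\Re s > 0$. We have $\Re s^2 \ge k^2 - \gamma \ge \alpha^2 - \gamma > \eta^2$.
It follows that $|s|^2 \ge c(k^2 + |\lambda|)$ and $\Re s - \eta \ge c|s|$, where $c > 0$ is independent of $n$ and $\lambda$.
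The Dirichlet inverse of $s^2 - D^2$,
$$
\mathcal{R}f(y) = \frac{1}{2s}\int_0^\infty \bigl( e^{-s|y-y'|} - e^{-s(y+y')} \bigr) f(y')\,dy',
$$
therefore satisfies
$$
|s|^2\|\mathcal{R}f\|_\eta + \|D^2\mathcal{R}f\|_\eta \le C\|f\|_\eta, \qquad D\mathcal{R}f(0) = \int_0^\infty e^{-sy}f\,dy .
$$
The mode $\pi = (-i\,\mathrm{sgn}\,n,1)e^{-ky}$ is divergence free, and it is a gradient, so $\Pi\pi = 0$. For $f$ a mode of a field in $\tX$, set
$$
v = \mathcal{R}(f + b\pi), \qquad b = -(s+k)\int_0^\infty e^{-sy}f^y\,dy .
$$
Then $|b| \le C\|f\|_\eta$, which gives the stated estimate. The choice of $b$ makes $Dv^y(0) = 0$.
Thus $in\alpha v^x + Dv^y$ is a bounded element of the kernel of $s^2 - D^2$ which vanishes at $0$, and so it is zero.
Hence $(\lambda - A)v = \Pi(f + b\pi) = f$. By Landau's inequality $|n|\,\|Dv\|_\eta \le C\|f\|_\eta$, so the modes sum to a field in $\tZ$.

Finally, if $(\lambda - A)v = 0$, integration by parts gives $s^2\|v\|_{L^2}^2 + \|Dv\|_{L^2}^2 = 0$. As $\Re s^2 > 0$, we get $v = 0$. \qed

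\subsection{Proof of Lemma \ref{spec}}

By Lemma \ref{stokes} and (a), $A$ is sectorial on $\tX$. It is sectorial on mean flows by the formula for $\mathcal{R}$, with $k = \eta = 0$.
The other terms are bounded from $Y$ to $X$, so $L_\nu - c\partial$ is sectorial.

On $\tX$, write $L_\nu - c\partial = L_+ + L_c$, where
$$
L_+ = \nu A - U_+\partial_x - c\partial, \qquad L_c v = -\Pi\bigl[ (U_s - U_+)\partial_x v + (v^y U_s',0) \bigr].
$$
On each mode, $L_+$ differs from $\nu A$ by an imaginary constant.
By Lemma \ref{stokes}, $\lambda - L_+ : \tZ \to \tX$ is therefore invertible for $\Re\lambda > -\nu(\alpha^2 - \eta^2)$.
The operator $L_c : \tZ \to \tX$ is compact. Indeed, it is compact on each mode, by Ascoli's theorem and the decay of $U_s - U_+$ and $U_s'$,
and its norm on the mode $n$ is $O(1/|n|)$.

Thus $1 - L_c(\lambda - L_+)^{-1}$ is a holomorphic family of compact perturbations of the identity on this half plane, invertible for large real $\lambda$.
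By the analytic Fredholm theorem, its inverse is meromorphic, with principal parts of finite rank.
So the spectrum in this half plane consists of isolated eigenvalues of finite algebraic multiplicity.
By sectoriality, only finitely many satisfy $\Re\lambda \ge -\xi$. The last claim follows by splitting an eigenvector into its modes. \qed

\subsection{Proof of Lemma \ref{reg}}

Replacing $\cS$ by $\cS - c$ and $f$ by $f + cv$, with $c$ large, we may assume that (b) holds with $\gamma > 1$ so large that
$\varpi(t) \le e^{(\gamma - 1)(t-s)}\varpi(s)$ for $s \le t$. By (b),
\begin{align*}
\|S(t+h) - S(t)\|_{X \to Y} &\le Ce^{-\gamma t}\min(t^{-1/2},ht^{-3/2}), \\
\|S(t+h) - S(t)\|_{Z \to Y} &\le Ce^{-\gamma t}h^{1/2}.
\end{align*}
The integral of the minimum over $t > 0$ is $4h^{1/2}$, and $\int_0^h \|S(t)\|_{X \to Y}\,dt \le Ch^{1/2}$.
Inserting these bounds in $v = Sv(0) + S * f$ proves the first inequality. For the second, write
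$$
\cS v(t) = S(t)\cS v(0) + \int_0^t \cS S(t-s)\bigl( f(s) - f(t) \bigr)\,ds + (S(t) - 1)f(t).
$$
After multiplication by $\varpi(t)$, the integrand is bounded in $X$ by $C[f]_X (t-s)^{-1/2}e^{-(t-s)}$.
Since $\|v\|_Z \le C\|\cS v\|_X$, the result follows. \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\end{document}
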